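# Categorifying the Malvenuto–Reutenauer algebra and its Coxeter analogues by 0-Hecke modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang extended the square of Hopf algebras NSym, FQSym, QSym, Sym to all finite Coxeter groups $W$. He identified the analogues of NSym and QSym with Grothendieck groups of the 0-Hecke algebra $H$. We extend this theorem to the analogue $\mathbb ZW$ of FQSym, together with its bilinear form and the maps into and out of it. We define a characteristic $\operatorname{ch}M\in\mathbb ZW$ for every finite-dimensional $H$-module. It commutes with induction and restriction, and it is an isomorphism on the split Grothendieck group of an explicit subcategory closed under both functors. We classify the $|W|$ indecomposables of this subcategory. They yield a quasi-hereditary cover of $H$ with Grothendieck group $\mathbb ZW$, whose global dimension we determine exactly.

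## 1. Introduction

### 1.1. Huang's theorem

Let $(W,S)$ be a finite Coxeter system and $k$ any field. Write $D_L(w)$ and $D_R(w)$ for the left and right descent sets. Let $\omega_J$ be the longest element of $W_J$, and put $\omega=\omega_S$. Let $W^I$ and ${}^IW$ be the sets of shortest representatives of $W/W_I$ and $W_I\backslash W$. For $X\subseteq W$ put $\underline X=\sum_{x\in X}x\in\mathbb ZW$.

The 0-Hecke algebra $H$ is the $k$-algebra generated by $T_s$ $(s\in S)$, subject to $T_s^2=T_s$ and the braid relations. In the notation of [Hu], $T_s=-\overline\pi_s$. All $H$-modules are finite-dimensional left modules. By Norton [No], the simple modules are the one-dimensional modules $C_J$ $(J\subseteq S)$, on which $T_s$ acts by $1$ if $s\in J$ and by $0$ otherwise. Let $P_J$ be the projective cover of $C_J$. For $I\subseteq S$, we write Ind and Res for induction and restriction between $H$ and the 0-Hecke algebra $H_I$ of $W_I$.

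Huang [Hu] considers the maps and the bilinear form
$$\mu_I(u)=\sum_{z\in W^I}zu,\qquad \rho_I(uz)=u\quad(u\in W_I,\ z\in{}^IW),\qquad (v,w)=\delta_{v,w^{-1}}.$$
In type A these give the product, coproduct and self-duality of the Malvenuto–Reutenauer Hopf algebra FQSym. He constructs a commutative square, compatible with all $\mu_I$ and $\rho_I$:
$$\begin{array}{ccc}\Sigma(W)&\overset{\imath}{\hookrightarrow}&\mathbb ZW\\ \downarrow&&\ \ \downarrow{\scriptstyle\chi'}\\ \Lambda(W)&\hookrightarrow&\Sigma^*(W).\end{array}\tag{1.1}$$
Here $\Sigma(W)$ has basis $D_J=\sum_{D_R(w)=J}w$, and $\Sigma^*(W)$ has the dual basis $D_J^*$. Further, $\chi'(w)=D^*_{D_L(w)}$ and $\Lambda(W)=\chi'(\Sigma(W))$.

Generalizing Krob and Thibon [KT], Huang proves that
$$K_0(H)\cong\Sigma(W),\ \ [P_J]\mapsto D_J,\qquad\qquad G_0(H)\cong\Sigma^*(W),\ \ [C_J]\mapsto D_J^*,\tag{1.2}$$
compatibly with induction and restriction. Under (1.2), $\Lambda(W)$ is the image of the Cartan map. The vertex $\mathbb ZW$, from which the other three are derived, has no representation-theoretic interpretation in [Hu].

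### 1.2. Other known results

- In type A, Duchamp, Hivert and Thibon [DHT] interpret $\mathrm{FQSym}_n$ as "a kind of Grothendieck group" for a family of 0-Hecke modules. The idea of a characteristic with values in FQSym is theirs. Their modules are submodules of indecomposable projectives, and direct sums of such modules are not closed under induction (Example 4.3).
- Weak order interval modules and poset modules are closed under induction and restriction in type A [HNT, JKLO, CKO] and in type B [KS]. The Grothendieck groups computed in [JKLO, CKO, KS] are QSym and its type B analogue. Interval modules in all finite types are studied in [BS].
- Hivert, Schilling and Thiéry [HST, Introduction and Problem 5.18] seek to interpret FQSym through algebras that contain $H$ and have simple modules indexed by permutations. Their biHecke monoids have the right number of simple modules. They pose the description of induction and restriction as a problem.
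- Aliniaeifard and Thiem [AT] realize FQSym, in type A, by supercharacters of a tower of $p$-groups, using specially designed functors. They leave open the interpretation of the maps between FQSym and other Hopf algebras.

### 1.3. New results

Put $E_w=HT_w$. Let $\mathcal M_W$ be the full subcategory of $H$-modules that are isomorphic to direct summands of finite direct sums of the $E_w$. Its split Grothendieck group $K^\oplus(\mathcal M_W)$ is free on the classes of its indecomposable objects. Let $M^\vee=\operatorname{Hom}_H(M,H)$, made into a left module through the anti-automorphism $T_w\mapsto T_{w^{-1}}$. For **every** $H$-module $M$ define
$$\operatorname{ch}M=\sum_{v\in W}\Big(\sum_{J\subseteq S\setminus D_R(v)}(-1)^{|J|}\dim\operatorname{Hom}_H(E_{v\omega_J},M)\Big)\,v\ \in\ \mathbb ZW.\tag{1.3}$$

**Theorem A.** *For every finite Coxeter system and every field, the following hold.*

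1. *The categories $\mathcal M_W$ contain all projective and all simple modules, and are preserved by $\operatorname{Ind}$, $\operatorname{Res}$ and $\vee$. The map $\operatorname{ch}:K^\oplus(\mathcal M_W)\to\mathbb ZW$ is an isomorphism.*
2. *$(\operatorname{ch}X,\operatorname{ch}M)=\dim\operatorname{Hom}_H(X^\vee,M)$ for all $X\in\mathcal M_W$ and all modules $M$.*
3. *$\operatorname{ch}\circ\operatorname{Ind}=\mu_I\circ\operatorname{ch}$ and $\operatorname{ch}\circ\operatorname{Res}=\rho_I\circ\operatorname{ch}$ on all modules.*
4. *$\operatorname{ch}P_J=D_J$, and $\chi'(\operatorname{ch}M)=\sum_J[M:C_J]\,D_J^*$ for all modules $M$.*

Thus the inclusions
$$\operatorname{proj}H\ \subseteq\ \mathcal M_W\ \subseteq\ \operatorname{mod}H$$
induce maps $K_0(H)\to K^\oplus(\mathcal M_W)\to G_0(H)$ which are exactly $\imath$ and $\chi'$, compatibly with ordinary induction and restriction. The whole square (1.1) comes from this chain of categories. Huang's isomorphisms (1.2) are the restriction and the quotient of $\operatorname{ch}$.

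To describe the indecomposables, call $v$ a *cut* of $w$ if there are $J,K\subseteq S$ such that $W_Jw=wW_K$ and $v$ is the longest element of this coset. Let $\operatorname{Cut}(w)$ be the set of cuts of $w$; it contains $w$. With $\le_L$ the left weak order, put
$$U_w=\{v:v\ge_Lw\},\qquad\Gamma_w=U_w\setminus\bigcup_{v\in\operatorname{Cut}(w)\setminus\{w\}}U_v,\qquad N_w=E_w\Big/\sum_{v\in\operatorname{Cut}(w)\setminus\{w\}}E_v .$$
Up to multiplication by $\omega$ and inversion, cuts are the cutting points of [HST], where they are used to describe the simple modules of the biHecke monoid. A superscript $I$ on $E$, $N$, $U$ or $\operatorname{Cut}$ denotes the same object for $W_I$.

**Theorem B.**

1. *The modules $N_w$ $(w\in W)$ are indecomposable and pairwise non-isomorphic, and $E_w\cong\bigoplus_{v\in\operatorname{Cut}(w)}N_v$. Hence they are all the indecomposables of $\mathcal M_W$.*
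2. *$N_{\omega_J}\cong P_J$, $\ N_{\omega_{S\setminus J}\,\omega}\cong C_J$, and $N_w^\vee\cong N_{w^{-1}}$.*
3. *For $u\in W_I$, $\ \operatorname{Ind}N^I_u\cong\bigoplus_{v\in\operatorname{Cut}(u)\cap W^Iu}N_v$.*
4. *$\operatorname{ch}N_w=\underline{\Gamma_w}$, and $\dim\operatorname{Hom}_H(N_u,N_w)=\#\{v\in\Gamma_w:v^{-1}\in\Gamma_{u^{-1}}\}$.*

There is also an abelian categorification, in which the group elements themselves are classes of modules. Put $E=\bigoplus_wE_w$ and $A=A_W=\operatorname{End}_H(E)$. Let $e_w\in A$ be the projection onto $E_w$. We use right $A$-modules.

**Theorem C.**

1. *$A$ is quasi-hereditary for the Bruhat order on $W$, with standard modules $\Delta_w$. The functor $F\mapsto Fe_1$ to $H$-modules is fully faithful on projectives and sends $\Delta_w$ to $C_{D_L(w)}$. So $A$ is a quasi-hereditary cover of $H$ in the sense of [Ro].*
2. *There are natural, generally non-unital, embeddings $A_{W_I}\to A_W$. Induction and restriction along them are exact and preserve projectives. Under the isomorphism $G_0(A_W)\cong\mathbb ZW$, $[\Delta_w]\mapsto w$, they induce $\mu_I$ and $\rho_I$.*
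3. *If $W$ has $c$ irreducible components, then $\operatorname{gl.dim}A=2(|S|-c)$. In particular, the representation dimension of $H$ is at most $2(|S|-c)$.*

For a product of Coxeter groups, $E_{(u,v)}=E_u\otimes E_v$ and $N_{(u,v)}=N_u\otimes N_v$. Combining this with the descriptions of $\mu_I$ and $\rho_I$ in classical types [Hu, §§3–5] gives the following.

**Corollary D.** *Under induction and restriction, $\bigoplus_nK^\oplus(\mathcal M_{\mathfrak S_n})$ and $\bigoplus_nG_0(A_{\mathfrak S_n})$ are graded Hopf algebras isomorphic to FQSym. In types B and D the same constructions give Huang's $\mathrm{FQSym}^B$ and $\mathrm{FQSym}^D$, as modules and comodules over FQSym.*

To my knowledge, Theorems A–C are new already in type A.

## 2. Preliminaries

Recall that $u\le_Lv$ means $\ell(v)=\ell(vu^{-1})+\ell(u)$, and $u\le_Rv$ means $u^{-1}\le_Lv^{-1}$. We use the following standard facts [BB, Chapters 2–3].

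- The weak orders are lattices.
- For $u\le_Lv$, the map $a\mapsto au$ is an order isomorphism $[1,vu^{-1}]_L\to[u,v]_L$.
- $\omega_J\le_Lv$ if and only if $J\subseteq D_R(v)$.
- The factorizations $W=W^I\cdot W_I=W_I\cdot{}^IW$ are unique and length-additive.

They imply that for $v\ge_Lw$ and $J\subseteq S\setminus D_L(w)$,
$$\omega_Jw\ge_Lw,\qquad D_R(vw^{-1})\subseteq S\setminus D_L(w),\qquad v\ge_L\omega_Jw\iff J\subseteq D_R(vw^{-1}).\tag{2.1}$$

We also use Kilmoyer's theorem [GP, Theorem 2.1.12]: if $d\in{}^JW\cap W^K$, then $W_J\cap dW_Kd^{-1}=W_{J\cap dKd^{-1}}$.

The algebra $H$ has basis $T_w$ $(w\in W)$, with $T_uT_v=T_{u*v}$ for the Demazure product $*$. One has $u*v\ge_Ru$ and $u*v\ge_Lv$, and $u*v=uv$ when lengths add. Hence
$$HT_w=\operatorname{span}\{T_v:v\ge_Lw\},\qquad T_xH=\operatorname{span}\{T_v:v\ge_Rx\}.$$
The elements $\omega_J*w$ and $w*\omega_J$ are the longest elements of $W_Jw$ and $wW_J$.

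Let $K$ be the support of $b\in W$, that is, the set of letters in a reduced word for $b$. Then $T_b^n=T_{\omega_K}$ for large $n$. Indeed, the powers stabilize at some $T_y$ with $y\in W_K$ and $y*b=y$, and this forces $K\subseteq D_R(y)$.

Finally, $H$ is a Frobenius algebra [DHT, Fa]: the coefficient of $T_\omega$ in $T_uT_v$ is $1$ if $uv=\omega$, and otherwise vanishes unless $\ell(u)+\ell(v)>\ell(\omega)$, so it defines a nondegenerate associative form. Therefore $H$ is self-injective, and $\vee$ is an exact duality with $M^{\vee\vee}\cong M$.

## 3. The modules $E_w$

For an upper set $U$ of $(W,\le_L)$, let $E_U$ be the left ideal spanned by the $T_v$ with $v\in U$. Thus $E_w=E_{U_w}$.

**Lemma 3.1.** *The space $\operatorname{Hom}_H(E_x,E_U)$ has a basis indexed by $\{v\in U:v\ge_Rx\}$. The basis map of index $v$ sends $T_x$ to $T_v$. Its image is $E_v$, and it sends each $T_y\in E_x$ to some $T_{y'}$ with $y'\ge_Ry$.*

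*Proof.* By self-injectivity, every map $E_x\to H$ extends to $H$, so it is right multiplication by an element of $H$. Thus evaluation at $T_x$ identifies $\operatorname{Hom}_H(E_x,E_U)$ with $T_xH\cap E_U$, which has the stated basis. If $v=x*b$, the map of index $v$ is right multiplication by $T_b$. ∎

Consider basis maps $E_x\to E_w$ of index $v=a*w$ and $E_w\to E_z$ of index $v'=w*b$. Their composite is the basis map of index
$$v''=a*w*b,\qquad\text{and}\qquad v''\ge_Rv,\quad v''\ge_Lv'.\tag{3.1}$$
So the $E_w$ form the linearization of the Schützenberger category [CS] of the monoid $(W,*)$.

**Lemma 3.2.** *Let $u\in W_I$ and $w\in W$. Then*
$$\operatorname{Ind}E^I_u\cong E_u,\qquad\mu_I(\underline{U^I_u})=\underline{U_u},$$
$$\operatorname{Res}E_w\cong\bigoplus_zE^I_{u_z},\qquad\rho_I(\underline{U_w})=\sum_z\underline{U^I_{u_z}}.$$
*Here $z$ runs over the elements of ${}^IW$ with $w\le_L\omega_Iz$, and $u_z\in W_I$ is defined by requiring $u_zz$ to be the join of $w$ and $z$ for $\le_L$.*

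In type A this is a special case of the rules in [HNT, JKLO].

*Proof.* The right $H_I$-module $H=\bigoplus_{z\in W^I}T_zH_I$ is free. So $\operatorname{Ind}E_u^I$ embeds in $H$, with image $HT_u=\bigoplus_{z\in W^I}T_zE^I_u$. Comparing bases gives $U_u=W^I\cdot U_u^I$.

As a left $H_I$-module, $H=\bigoplus_{z\in{}^IW}H_IT_z$. Each summand is free of rank one, with basis indexed by $W_Iz=[z,\omega_Iz]_L$. Since $E_w$ is spanned by basis vectors, it is the direct sum of its intersections with these summands. The set $U_w\cap[z,\omega_Iz]_L$ is empty unless $w\le_L\omega_Iz$. In that case it equals $[u_zz,\omega_Iz]_L=U^I_{u_z}z$. ∎

**Lemma 3.3.** *We have $E_x^\vee\cong E_{x^{-1}}$, and $(\operatorname{Ind}M)^\vee\cong\operatorname{Ind}(M^\vee)$ naturally in $M$. The functor $\operatorname{Res}'X:=(\operatorname{Res}(X^\vee))^\vee$ is left adjoint to $\operatorname{Ind}$.*

*Proof.* By Lemma 3.1, $\operatorname{Hom}_H(E_x,H)\cong T_xH$ as right modules. This gives the first claim. Since $H$ is free of finite rank as a left $H_I$-module,
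$$\operatorname{Hom}_H(\operatorname{Ind}M,H)\cong\operatorname{Hom}_{H_I}(M,H)\cong\operatorname{Hom}_{H_I}(M,H_I)\otimes_{H_I}H.$$
This gives the second. By duality and Frobenius reciprocity,
$$\operatorname{Hom}_H(X,\operatorname{Ind}M)\cong\operatorname{Hom}_H(\operatorname{Ind}(M^\vee),X^\vee)\cong\operatorname{Hom}_{H_I}(M^\vee,\operatorname{Res}(X^\vee))\cong\operatorname{Hom}_{H_I}(\operatorname{Res}'X,M).\qquad∎$$

By Lemmas 3.2 and 3.3, the additive functors $\operatorname{Ind}$, $\operatorname{Res}$, $\operatorname{Res}'$ and $\vee$ preserve the categories $\mathcal M$.

## 4. The indecomposables

Fix $w$. For $v$ with $v\ge_Lw$ and $v\ge_Rw$, let $\varphi_v$ be the basis endomorphism of $E_w$ of index $v$. By (3.1), these maps form a finite monoid with identity $\varphi_w$. In particular, each has an idempotent power. Each $\varphi_v$ either fixes a basis vector $T_y$ or sends it to a strictly longer one. Therefore:

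$$\text{a product of maps }\varphi_v\text{ fixes }T_y\text{ if and only if every factor does.}\tag{4.1}$$

If $\varphi_v$ is idempotent, it fixes $T_y$ exactly when $T_y$ lies in its image, that is, when $y\in U_v$.

**Lemma 4.1.** *The idempotents among the maps $\varphi_v$ are exactly those with $v\in\operatorname{Cut}(w)$.*

*Proof.* If $v$ is a cut, then $v=\omega_J*w=w*\omega_K$. So $\varphi_v$ exists and is right multiplication by the idempotent $T_{\omega_K}$.

Conversely, let $\varphi_v$ be idempotent. Write $v=aw=wb$, so that $T_v=T_aT_w=T_wT_b$. Let $J$ and $K$ be the supports of $a$ and $b$. For all $n\geq1$,
$$T_v=\varphi_v^n(T_w)=T_wT_b^n=T_a^nT_w.$$
Taking $n$ large gives $v=\omega_J*w=w*\omega_K$. In particular $J\subseteq D_L(v)$ and $K\subseteq D_R(v)$.

It follows that $v\omega\in{}^JW\cap W^{\omega K\omega}$, and Kilmoyer's theorem gives
$$W_J\cap vW_Kv^{-1}=W_{J\cap vKv^{-1}}.$$
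The element $a=vbv^{-1}$ lies in this group and has support $J$. Hence $J\subseteq vKv^{-1}$. The same argument applied to the inverses gives $K\subseteq v^{-1}Jv$. So $W_Jv=vW_K$. This coset contains $w$ and has longest element $v$. ∎

**Lemma 4.2.**

(a) *If $v\in\operatorname{Cut}(w)$, then $\operatorname{Cut}(v)=\operatorname{Cut}(w)\cap U_v$.*

(b) *$U_w$ is the disjoint union of the sets $\Gamma_v$ with $v\in\operatorname{Cut}(w)$.*

*Proof.* (a) Let $v'\in\operatorname{Cut}(v)$, and let $\psi$ be the corresponding idempotent endomorphism of $E_v$. Then $\psi\varphi_v$ is an idempotent endomorphism of $E_w$ sending $T_w$ to $T_{v'}$. So $v'\in\operatorname{Cut}(w)$.

Conversely, let $v'\in\operatorname{Cut}(w)\cap U_v$. Since $E_{v'}\subseteq E_v$, the map $\varphi_{v'}$ restricts to an idempotent endomorphism of $E_v$ with image $E_{v'}$. It sends $T_v$ to a basis vector generating $E_{v'}$, which must be $T_{v'}$. So $v'\in\operatorname{Cut}(v)$.

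(b) Let $v,v'\in\operatorname{Cut}(w)$, and let $\varphi_x$ be an idempotent power of $\varphi_v\varphi_{v'}$. By (4.1), $U_x=U_v\cap U_{v'}$. Thus $\operatorname{Cut}(w)$ is closed under joins for $\le_L$. So each $y\in U_w$ has a unique maximal cut $v$ of $w$ with $v\le_Ly$. By (a), this maximality says precisely that $y\in\Gamma_v$. ∎

### Proof of Theorem B(1)

Let $R=\operatorname{End}_H(E_w)$. If the basis of $E_w$ is ordered by length, every element of $R$ is triangular. Taking diagonal entries gives an algebra homomorphism $\delta:R\to k^{U_w}$ with nilpotent kernel.

*Step 1: $N_w$ is a direct summand of $E_w$.* Let
$$g=\prod_{v\in\operatorname{Cut}(w)\setminus\{w\}}(1-\varphi_v),$$
with the factors in any order. Then $\delta(g)$ is the indicator function of $\Gamma_w$. For large $n$, Fitting's lemma gives $E_w=\operatorname{im}g^n\oplus\ker g^n$, and $\dim\ker g^n=|U_w\setminus\Gamma_w|$.

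The map $1-g^n$ is a linear combination of nonempty products of the $\varphi_v$ with $v\in\operatorname{Cut}(w)\setminus\{w\}$. Hence its image, which contains $\ker g^n$, lies in $E_{U_w\setminus\Gamma_w}$. Comparing dimensions gives $\ker g^n=E_{U_w\setminus\Gamma_w}$. So $\operatorname{im}g^n\cong N_w$. Let $p\in R$ be the projection onto this summand along $\ker g^n$. Then $\delta(p)$ is also the indicator function of $\Gamma_w$.

*Step 2: $N_w$ is indecomposable.* Let $v\ne w$, and let $\varphi_{v'}$ be an idempotent power of $\varphi_v$. By (4.1), these two maps fix the same basis vectors. In particular $v'\neq w$, so none of the fixed vectors is indexed by an element of $\Gamma_w$. Thus $\delta(p\varphi_vp)=0$. It follows that $\delta(pRp)=k\,\delta(p)$. Hence $\operatorname{End}_H(N_w)\cong pRp$ is local, with residue field $k$.

*Step 3: the $N_w$ are pairwise non-isomorphic.* Suppose that $N_w\cong N_x$, where $x\ne w$ and $\ell(x)\ge\ell(w)$. Then $p$ factors through $E_x$. By (3.1), a composite $E_w\to E_x\to E_w$ of basis maps has an index $v''$ with $v''\ge_Rv\ge_Lx$ for some $v$. If $v''=w$, comparing lengths gives $w=v=x$, which is false. So $p$ is a linear combination of maps $\varphi_{v''}$ with $v''\ne w$. Its diagonal entry at $w$ is then $0$, contradicting $w\in\Gamma_w$.

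*Step 4: the decomposition.* For $v\in\operatorname{Cut}(w)$, the module $N_v$ is a summand of $E_v$, and $E_v$ is a summand of $E_w$ by Lemma 4.1. By Steps 2 and 3 and the Krull–Schmidt theorem, $\bigoplus_{v\in\operatorname{Cut}(w)}N_v$ is a summand of $E_w$. The dimensions agree by Lemma 4.2(b). ∎

### Proof of Theorem B(2)

The module $N_w$ always has the quotient $E_w/E_{U_w\setminus\{w\}}\cong C_{D_L(w)}$.

We have $E_1=H$ and $\operatorname{Cut}(1)=\{\omega_J:J\subseteq S\}$. So $N_{\omega_J}$ is an indecomposable projective with quotient $C_J$, and hence is $P_J$. Lemma 4.2(a) also gives
$$\Gamma_{\omega_J}=\{v:D_R(v)=J\}.\tag{4.2}$$

Next let $w=\omega_{S\setminus J}\,\omega$, so that $D_L(w)=J$. For $s\in S\setminus J$ we have $w^{-1}sw\in S$, so $sw$ is a cut of $w$. Thus every upper cover of $w$ for $\le_L$ is a cut. Hence $\Gamma_w=\{w\}$ and $N_w\cong C_J$.

Finally, $E_w^\vee\cong E_{w^{-1}}$ and $\operatorname{Cut}(w^{-1})=\operatorname{Cut}(w)^{-1}$. Part (1), Krull–Schmidt and downward induction on $\ell(w)$ give $N_w^\vee\cong N_{w^{-1}}$. ∎

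### Proof of Theorem B(3)

Let $v\in\operatorname{Cut}(u)$ be the longest element of $W_Ju=uW_K$. Intersecting with $W_I$ gives $W_{J\cap I}u=uW_{K\cap I}$. The longest element $u'$ of this smaller coset therefore lies in $\operatorname{Cut}^I(u)\subseteq\operatorname{Cut}(u)$.

The shortest element $d$ of the smaller coset lies in $W_I$ and has no left descent in $J$. So $d$ is also the shortest element of $W_Ju$, and
$$v=\omega_Jd=(\omega_J\omega_{J\cap I})\,u'\in W^Iu'.$$
In particular $v\ge_Lu'$. Lemma 4.2(a) now gives
$$\operatorname{Cut}(u)=\bigsqcup_{u'\in\operatorname{Cut}^I(u)}\big(\operatorname{Cut}(u')\cap W^Iu'\big).$$
On the other hand, Lemma 3.2 and part (1) give
$$\bigoplus_{u'\in\operatorname{Cut}^I(u)}\operatorname{Ind}N^I_{u'}\cong E_u\cong\bigoplus_{v\in\operatorname{Cut}(u)}N_v.$$
The claim follows by Krull–Schmidt and downward induction on $\ell(u)$. ∎

**Example 4.3.** In $\mathfrak S_n$, a cut of $w$ is obtained by splitting the word $w$ into factors whose sets of letters are intervals, and sorting each factor decreasingly.

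Take $W=\mathfrak S_4$, $I=\{s_1,s_2\}$ and $u=2314$. Then $N_u^I=C_{\{s_1\}}$ is simple and $\operatorname{Cut}(u)=\{2314,3214,4321\}$. So $\operatorname{Ind}C_{\{s_1\}}\cong N_{2314}$ is indecomposable, with
$$\Gamma_{2314}=\{2314,\ 2413,\ 3412,\ 3421\}.$$
By Frobenius reciprocity, a module induced from a simple $H_I$-module has a two-dimensional top. By Lemma 3.3, it also has a two-dimensional socle. Nonzero submodules of indecomposable projectives have simple socle, so $N_{2314}$ is not a direct sum of such modules.

## 5. The characteristic

**Lemma 5.1.** *The coefficients $c_v$ of $\operatorname{ch}M$ are the unique integers satisfying*
$$\dim\operatorname{Hom}_H(E_x,M)=\sum_{v\ge_Rx}c_v\qquad\text{for all }x\in W.\tag{5.1}$$
*In particular $\operatorname{ch}E_w=\underline{U_w}$.*

*Proof.* The system (5.1) is unitriangular, so it has a unique integer solution $(c_v')$. Substitute this solution into (1.3) and use the right-handed form of (2.1):
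$$c_v=\sum_{y\ge_Rv}c_y'\sum_{J\subseteq D_L(v^{-1}y)}(-1)^{|J|}=c'_v.$$
The last assertion follows from Lemma 3.1. ∎

The map $\operatorname{ch}$ is additive on direct sums. So Theorem B(1), Lemma 4.2(b) and downward induction on length give
$$\operatorname{ch}N_w=\underline{\Gamma_w}.\tag{5.2}$$

### Proof of Theorem A

(1) The closure properties were proved in Section 3. The projective and simple modules lie in $\mathcal M_W$ by Theorem B(2). By Theorem B(1), the classes $[E_w]$ are unitriangular in the basis $[N_w]$, so they form a basis of $K^\oplus(\mathcal M_W)$. Their images $\underline{U_w}$ form a basis of $\mathbb ZW$.

(2) Both sides are additive in $X$, so we may take $X=E_x$. By (5.1) and Lemma 3.3,
$$(\underline{U_x},\operatorname{ch}M)=\sum_{v\ge_Rx^{-1}}c_v=\dim\operatorname{Hom}_H(E_{x^{-1}},M)=\dim\operatorname{Hom}_H(E_x^\vee,M).$$

(3) By Lemma 3.2, the identities hold on the bases $[E^I_u]$ and $[E_w]$. Hence they hold on $\mathcal M_{W_I}$ and $\mathcal M_W$.

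The maps $\mu_I$ and $\rho_I$ are adjoint: both $(\mu_Iu,w)$ and $(u,\rho_Iw)$ equal $1$ if $w\in u^{-1}\cdot{}^IW$, and $0$ otherwise. Now let $M$ be any $H$-module and $X\in\mathcal M_{W_I}$. By (2), Frobenius reciprocity and Lemma 3.3,
$$(\operatorname{ch}X,\operatorname{ch}\operatorname{Res}M)=\dim\operatorname{Hom}_H((\operatorname{Ind}X)^\vee,M)=(\mu_I\operatorname{ch}X,\operatorname{ch}M)=(\operatorname{ch}X,\rho_I\operatorname{ch}M).$$
Likewise, let $M$ be any $H_I$-module and $X\in\mathcal M_W$. By (2) and the adjunction in Lemma 3.3,
$$(\operatorname{ch}X,\operatorname{ch}\operatorname{Ind}M)=\dim\operatorname{Hom}_{H_I}((\operatorname{Res}X)^\vee,M)=(\rho_I\operatorname{ch}X,\operatorname{ch}M)=(\operatorname{ch}X,\mu_I\operatorname{ch}M).$$
In each case the elements $\operatorname{ch}X$ span and the form is nondegenerate. This proves (3).

(4) Equations (4.2) and (5.2) give $\operatorname{ch}P_J=D_J$. For $a\in\mathbb ZW$, the coefficient of $D_J^*$ in $\chi'(a)$ is $(D_J,a)$. Since $P_J^\vee\cong P_J$ by Theorem B(2), part (2) gives
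$$(D_J,\operatorname{ch}M)=\dim\operatorname{Hom}_H(P_J,M)=[M:C_J].\qquad∎$$

### Proof of Theorem B(4)

The first formula is (5.2). For the second, apply Theorem A(2) with $X=N_{u^{-1}}$ and $M=N_w$. ∎

## 6. The quasi-hereditary cover

A basis map $E_x\to E_w$ of index $v$ factors as $E_x\twoheadrightarrow E_v\hookrightarrow E_w$. That factorizations of this Reedy type lead to quasi-heredity is an idea of Dalezios and Šťovíček [DS]; see [Ao] for a parallel use with interval modules of posets. We give direct proofs.

For an $H$-module $M$, let $h(M)=\operatorname{Hom}_H(E,M)$. This is a right $A$-module with $h(M)e_x=\operatorname{Hom}_H(E_x,M)$. The functor $h$ is an equivalence from $\mathcal M_W$ to the category of finitely generated projective $A$-modules. So the simple $A$-modules are the tops $L_w$ of the modules $h(N_w)$. By Step 2 of Section 4, $\operatorname{End}_A(L_w)=k$. Define
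$$\Delta_w=h(E_w)/h(E_{U_w\setminus\{w\}}).$$
By Lemma 3.1, $\Delta_w$ has a basis consisting of the maps $E_x\to E_w$ of index $w$. Hence
$$\dim\Delta_we_x=\begin{cases}1&\text{if }x\le_Rw,\\0&\text{otherwise.}\end{cases}\tag{6.1}$$

### Proof of Theorem C(1)

Let $v$ be a minimal element of an upper set $U$. By Lemma 3.1, the inclusion $E_v\subseteq E_U$ induces an isomorphism $\Delta_v\cong h(E_U)/h(E_{U\setminus\{v\}})$.

Since $E_w\to N_w$ splits, $h(N_w)=h(E_w)/h(E_{U_w\setminus\Gamma_w})$. Remove the elements of $\Gamma_w$ from $U_w$ one at a time, in order of length. This shows that $h(N_w)$ maps onto $\Delta_w$, with kernel filtered by the $\Delta_y$ for $y\in\Gamma_w\setminus\{w\}$. All these $y$ satisfy $y>_Lw$.

Since $h(N_x)$ is a summand of $e_xA$, we have $[\Delta_w:L_x]\le\dim\Delta_we_x$. By (6.1), the top $L_w$ of $\Delta_w$ occurs once, and every other composition factor $L_x$ has $x<_Rw$. Both weak orders are contained in the Bruhat order, so these are the axioms of a highest weight category [CPS].

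Finally, $h(M)e_1=\operatorname{Hom}_H(H,M)=M$. So on projectives, $F\mapsto Fe_1$ is inverse to the equivalence $h$, and is therefore fully faithful. It sends $\Delta_w$ to $E_w/E_{U_w\setminus\{w\}}\cong C_{D_L(w)}$. ∎

### Proof of Theorem C(2)

Put $f=\sum_{u\in W_I}e_u$. The functor $\operatorname{Ind}$ is faithful and sends $E_u^I$ to $E_u$, so it embeds $A_{W_I}$ in $fAf$. Restriction along this embedding is $F\mapsto Ff$, and induction is $F\mapsto F\otimes_{A_{W_I}}fA$.

Regard right $A$-modules as contravariant $k$-linear functors on $\mathcal M_W$, with $F(E_x)=Fe_x$. Then restriction is $F\mapsto F\circ\operatorname{Ind}$. It is exact, and by Frobenius reciprocity it sends $h(X)$ to $h(\operatorname{Res}X)$.

Induction is right exact and sends $h(Y)$ to $h(\operatorname{Ind}Y)$, naturally in $Y\in\mathcal M_{W_I}$. By Lemma 3.3, the exact functor $F\mapsto F\circ\operatorname{Res}'$ does the same. Right exact functors that agree naturally on projectives are isomorphic, so induction is exact. Both functors preserve projectives, by Lemma 3.2.

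By part (1), the classes $[\Delta_w]$ form a basis of $G_0(A)$, and so do the classes $[h(N_w)]$. Comparing (6.1) with (5.1) shows that $[\Delta_w]\mapsto w$ sends $[h(M)]$ to $\operatorname{ch}M$. The claim now follows from Theorem A(3). ∎

### Proof of Theorem C(3)

We have $A_{W\times W'}\cong A_W\otimes A_{W'}$. Global dimension is additive under tensor products of finite-dimensional algebras whose simple modules all have endomorphism ring $k$ [Au]. So we may assume that $W$ is irreducible. Put $m=|S|-1$.

*Step 1: resolutions of the standard modules.* Define a complex $Q_\bullet(w)$ by
$$Q_i(w)=\bigoplus_{J\subseteq S\setminus D_L(w),\ |J|=i}h(E_{\omega_Jw}).$$
Its differential is given by the inclusions $E_{\omega_Jw}\subseteq E_{\omega_{J\setminus\{t\}}w}$, with the usual simplicial signs.

By Lemma 3.1 and (2.1), $Q_\bullet(w)e_x$ is a direct sum of complexes indexed by the elements $v$ with $v\ge_Rx$ and $v\ge_Lw$. The summand for $v$ is the augmented chain complex of the simplex with vertex set $D_R(vw^{-1})$. It is exact unless $v=w$. Hence $Q_\bullet(w)$ is a projective resolution of $\Delta_w$.

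For $w\ne1$, this resolution has length at most $m$. For $w=1$, we have $\Gamma_1=\{1\}$, so $\Delta_1=h(N_1)$ is projective. Thus every $\Delta_w$ has projective dimension at most $m$.

*Step 2: the upper bound.* By (3.1), $A$ has an anti-automorphism $\tau$ sending the map $E_x\to E_w$ of index $v$ to the map $E_{w^{-1}}\to E_{x^{-1}}$ of index $v^{-1}$. For a right module $F$, let $F^\tau$ be the left module obtained by twisting with $\tau$.

List $W$ as $v_1,v_2,\dots$ in order of non-increasing length. Let $\mathfrak a_j$ be the span of the basis maps with index in $\{v_1,\dots,v_j\}$. By (3.1), it is a two-sided ideal. For $v=v_j$, the quotient $\mathfrak a_j/\mathfrak a_{j-1}$ has as a basis the composites $E_x\twoheadrightarrow E_v\hookrightarrow E_w$ with $x\le_Rv$ and $w\le_Lv$. Therefore multiplication $Ae_v\otimes_ke_vA\to\mathfrak a_j$ induces an isomorphism of bimodules
$$B_v:=\Delta_{v^{-1}}^\tau\otimes_k\Delta_v\ \cong\ \mathfrak a_j/\mathfrak a_{j-1}.$$

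Let $A^e$ be the enveloping algebra. For finite-dimensional right modules $F$ and $G$, with $F^*=\operatorname{Hom}_k(F,k)$, the standard change-of-rings and Künneth isomorphisms [CE, Chapters IX and XI] give
$$\operatorname{Ext}^i_A(F,G)\cong\operatorname{Ext}^i_{A^e}(A,F^*\otimes G),\tag{6.2}$$
$$\operatorname{Ext}^i_{A^e}(B_v,F^*\otimes G)\cong\bigoplus_{p+q=i}\operatorname{Ext}^p_A(\Delta^\tau_{v^{-1}},F^*)\otimes\operatorname{Ext}^q_A(\Delta_v,G).\tag{6.3}$$
By Step 1, (6.3) vanishes for $i>2m$. Hence so does (6.2), and $\operatorname{gl.dim}A\le2m$. This settles the case $m=0$. Assume from now on that $m\ge1$.

*Step 3: a top-degree Ext group.* Fix $s\in S$, and put $I=S\setminus\{s\}$ and $y=\omega_Is$. We claim that
$$\operatorname{Ext}_A^m(\Delta_v,L_y)\ne0\iff v=s.\tag{6.4}$$

Use the root system $\Phi$ of $W$, with simple roots $\alpha_t$ and inner product $\langle\ ,\ \rangle$. Put $\operatorname{Inv}(x)=\{\alpha>0:x^{-1}\alpha<0\}$. Then $x\le_Rx'$ implies $\operatorname{Inv}(x)\subseteq\operatorname{Inv}(x')$. For $J\subseteq I$,
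$$\operatorname{Inv}(\omega_Js)=\Phi_J^+\cup\{\omega_J\alpha_s\}.$$

The positive root $\beta=\omega_I\alpha_s$ involves $\alpha_s$, and $\langle\beta,\alpha_t\rangle=\langle\alpha_s,\omega_I\alpha_t\rangle\ge0$ for all $t\in I$. It has full support. Otherwise, since the Coxeter graph is connected, some $t\in I$ outside the support would be adjacent to it, giving $\langle\beta,\alpha_t\rangle<0$. In particular $\beta$ is not simple. For $J\subsetneq I$, the root $\omega_J\alpha_s$ involves $\alpha_s$ but does not have full support, so it is not in $\operatorname{Inv}(y)$. We conclude that
$$D_L(y)=I,\qquad\text{and}\qquad\omega_Js\not\le_Ry\ \text{ for }J\subsetneq I.\tag{6.5}$$

By Theorem B(1), $\operatorname{Hom}_A(h(E_x),L_y)\ne0$ exactly when $y\in\operatorname{Cut}(x)$, and in that case $x\le_Ry$. Now $Q_m(s)=h(E_y)$ maps onto $L_y$, while by (6.5) $Q_{m-1}(s)$ has no nonzero map to $L_y$. Since $Q_{m+1}(s)=0$, we get $\operatorname{Ext}_A^m(\Delta_s,L_y)\ne0$.

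Conversely, suppose that $\operatorname{Ext}_A^m(\Delta_v,L_y)\ne0$. Then $v\ne1$, because $\Delta_1$ is projective. Since $Q_m(v)$ has a nonzero map to $L_y$, we have $D_L(v)=\{r\}$ for some $r$, and $\omega_{S\setminus\{r\}}v\le_Ry$. It follows that $S\setminus\{r\}\subseteq D_L(y)=I$, so $r=s$. Comparing lengths gives $\ell(v)=1$, so $v=s$. This proves (6.4).

*Step 4: the lower bound.* Take $G=L_y$, and choose $F$ with $F^*\cong L_y^\tau$. Write $\mathcal E^i(-)=\operatorname{Ext}^i_{A^e}(-,F^*\otimes G)$. By (6.3),
$$\mathcal E^i(B_v)\cong\bigoplus_{p+q=i}\operatorname{Ext}_A^p(\Delta_{v^{-1}},L_y)\otimes\operatorname{Ext}_A^q(\Delta_v,L_y).$$
If $i\ge2m-1$, every nonzero term has $p=m$ or $q=m$. By (6.4), $\mathcal E^{2m}(B_s)\ne0$, whereas $\mathcal E^i(B_v)=0$ for $v\ne s$ and $i\ge2m-1$.

Let $s=v_j$. Then $\mathcal E^{2m-1}(\mathfrak a_{j-1})=0$ and $\mathcal E^{2m+1}(A/\mathfrak a_j)=0$. By the long exact sequences, $\mathcal E^{2m}(B_s)$ embeds in $\mathcal E^{2m}(\mathfrak a_j)$, and $\mathcal E^{2m}(A)$ maps onto $\mathcal E^{2m}(\mathfrak a_j)$. So $\operatorname{Ext}^{2m}_A(F,G)\ne0$ by (6.2), and $\operatorname{gl.dim}A=2m$.

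Finally, the representation dimension of $H$ is the least global dimension of the endomorphism algebra of a generator-cogenerator. The module $E$ is a generator-cogenerator, since it has $H$ as a summand and $H$ is self-injective. ∎
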